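# Noether's second theorem for differential-difference equations by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Hydon proved that a differential-difference Lagrangian has a variational symmetry depending on $R$ independent arbitrary functions if and only if its Euler–Lagrange equations satisfy $R$ independent relations. We derive this from the remainder theorem for polynomials. When the variation of the Lagrangian is divided by the derivatives and differences, the remainder is the left side of Noether's identity. This gives both directions at once. The same division proves their other two Noether theorems and constructs the Lagrange multipliers in the intermediate one.

## 1. Previous work and what is new

The second theorem is due to Noether [N] for differential equations and to Hydon and Mansfield [HM] for difference equations. The differential-difference version is Theorem 4.1 of Peng and Hydon [PH], which we take as their main theorem. Their proof streamlines that of [HM] and is the simplest I know in this setting. Besides the rules for formal adjoints, it has four steps.

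1. Noether's first theorem turns the symmetry into a conservation law.
2. The arbitrary functions are made into new dependent variables. The theorem on the kernel of the Euler operator, quoted from Peng [P], is applied to them.
3. The converse is proved separately, by two integrations by parts.
4. Independence of the relations is asserted. In [HM] it is argued by applying the theorem again to an auxiliary Lagrangian.

When the arbitrary functions are constrained, [HM], [PH, Theorem 5.1] and the later paper of Hydon and King [HK] also invoke a Lagrange multiplier rule, which they do not prove.

**What is new.** We replace steps 1–3 by a single division with remainder, and step 4 takes one line. The only general tool is the rule for adjoints, which [PH] also uses and which we prove. Section 3 is the entire proof.

The later sections are supplements. Section 4 derives the other Noether theorems of [PH] from the same division, and adds a construction of the multipliers and a converse. Section 5 proves the existence of the relations under a weaker hypothesis, to which step 2 does not apply.

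**Credit.** The ingredients are classical. Writing the Euler–Lagrange expression as $\ell^\dagger(1)$ is standard in Vinogradov's school [KV], and Lemma 2 is an operator form of integration by parts. For differential equations, the correspondence by adjoints goes back to [N]; see [FLS] and [BGMS]. The latter also transfers dependencies by adjoints, but proves the theorem itself by steps 1–3.

## 2. Statement

Let $x\in\mathbb R^p$, $n\in\mathbb Z^m$ and $u=(u^1,\dots,u^q)$. Let $A$ be the algebra of smooth functions of $x$, $n$ and finitely many variables $u^\alpha_{J;K}=D^JS^K(u^\alpha)$, where $J\in\mathbb N^p$ and $K\in\mathbb Z^m$. The total derivatives $D_i$ are derivations of $A$, the shifts $S_j$ are automorphisms, and they all commute. The proof is algebraic, so it applies equally when singularities are allowed, as in [PH].

Put
$$(\nabla_1,\dots,\nabla_{p+m})=(D_1,\dots,D_p,\ S_1-1,\dots,S_m-1).$$
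A *divergence* is a function $\sum_a\nabla_a(f^a)$, and the $f^a$ are its *fluxes*.

An *operator* and its *adjoint* are finite sums
$$T=\sum t_{JK}D^JS^K,\qquad T^\dagger=\sum S^{-K}(-D)^J\,t_{JK},\qquad t_{JK}\in A.$$
Juxtaposition means composition, and $T(f)$ is the value of $T$ on $f$. The adjoint of a matrix of operators includes transposition. The coefficients of $T$ are determined by its values on functions of $(x,n)$, since finitely many derivatives and shifts of such a function can be prescribed freely at a point.

Fix a Lagrangian $L\in A$. Let $\ell$ be the row of operators with entries $\ell_\alpha=\sum(\partial L/\partial u^\alpha_{J;K})D^JS^K$. The variation of $L$ along a characteristic $Q\in A^q$, and the column $E$ of Euler–Lagrange expressions, are by definition
$$\operatorname{pr}\mathbf v_Q(L)=\ell(Q),\qquad E=\ell^\dagger(1).\tag{1}$$

**Symmetries.** A characteristic that is linear homogeneous in $g=(g^1(x,n),\dots,g^R(x,n))$ has the form $Q=B(g)$, where $B$ is a $q\times R$ matrix of operators. We call $B$ a *gauge symmetry* if
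$$\ell B(g)=\sum_a\nabla_a(f^a)\tag{2}$$
for all $g$. As in the proof in [PH], the $f^a$ are functions of $x$, $n$ and finitely many derivatives and shifts of $u$ and $g$. Replacing $g$ by $tg$ and differentiating at $t=0$ makes them linear in $g$. So (2) is equivalent to
$$\ell B=\sum_a\nabla_aF^a\quad\text{for some rows of operators }F^a.\tag{3}$$

**Relations.** A system of $R$ *relations* is an $R\times q$ matrix of operators $N$ with $N(E)=0$ identically.

**Independence.** This is left informal in [PH]. We call the relations *independent* if $YN=0$ forces $Y=0$, for every row of operators $Y$. We call the arbitrary functions *independent* if $BZ=0$ forces $Z=0$, for every column of operators $Z$. For example, $g^1$ and $g^2$ must not enter only through their sum.

Peng and Hydon normalise coefficients in order to discard symmetries and relations that vanish on solutions of $E=0$. To discard these here, read "$=0$" in the definitions of independence as "all coefficients vanish on solutions". The theorem holds in both readings.

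**Theorem 1** ([PH, Theorem 4.1]). *The matrix $B$ is a gauge symmetry if and only if $B^\dagger(E)=0$. Its arbitrary functions are independent if and only if these relations are independent.*

*Hence $L$ has a gauge symmetry with $R$ independent arbitrary functions if and only if its Euler–Lagrange equations satisfy $R$ independent relations.*

## 3. Proof

We first check the usual rules $(TU)^\dagger=U^\dagger T^\dagger$ and $T^{\dagger\dagger}=T$. The ring of operators is generated by $A$ and the commuting elements $D_i$, $S_j^{\pm1}$, subject to
$$D_if-fD_i=D_i(f),\qquad S_jfS_j^{-1}=S_j(f)\qquad(f\in A).\tag{4}$$
These are defining relations, because they reduce every product to the unique form $\sum t_{JK}D^JS^K$. They are unchanged if we reverse all products and substitute $D_i\mapsto-D_i$, $S_j\mapsto S_j^{-1}$. So this substitution, which is $\dagger$, reverses products. Its square fixes the generators.

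**Lemma 2** (division with remainder). *Every row of operators $P$ can be written*
$$P=c^{\mathsf T}+\sum_a\nabla_aF^a,\tag{5}$$
*where $c$ is a column of functions and the $F^a$ are rows of operators. In any such expression the remainder $c$ equals $P^\dagger(1)$.*

*Proof.* By (4), each entry of $P$ is a sum of terms $D^JS^Kf$, with the function $f$ on the right. By the remainder theorem at $D=0$, $S=1$, the Laurent monomial $D^JS^K$ is a constant plus a sum of multiples of the $D_i$ and $S_j-1$. This gives (5).

The adjoint of (5) is $P^\dagger=c+\sum_a(F^a)^\dagger\nabla_a^\dagger$. Each $\nabla_a^\dagger$ is $-D_i$ or $S_j^{-1}-1$, and so annihilates $1$. Hence $P^\dagger(1)=c$. ∎

*Proof of Theorem 1.* Condition (3) says exactly that $\ell B$ has remainder zero. By Lemma 2 and (1), that remainder is
$$(\ell B)^\dagger(1)=B^\dagger\big(\ell^\dagger(1)\big)=B^\dagger(E).$$
This proves the first assertion in both directions.

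Next, $BZ=0$ if and only if $Z^\dagger B^\dagger=0$, so $Z\mapsto Z^\dagger$ matches the dependencies on the two sides. This also holds in the second reading, since the functions vanishing on solutions form an ideal preserved by the $D_i$ and $S_j^{\pm1}$.

Finally, every system of relations $N$ equals $B^\dagger$ for $B=N^\dagger$. ∎

## 4. The other Noether theorems

**Corollary 3** ([PH, Theorem 3.1]). *The variation $\ell(Q)$ is a divergence if and only if $E\cdot Q$ is a conservation law, that is, a divergence vanishing on solutions.*

*Proof.* Dividing $P=\ell$ gives
$$\ell(Q)=E\cdot Q+\sum_a\nabla_aF^a(Q),\tag{6}$$
and $E\cdot Q$ always vanishes on solutions. ∎

**Corollary 4** ([PH, Corollary 4.2]). *For a gauge symmetry $B$, the conservation law $E\cdot B(g)$ is trivial: it has fluxes that vanish on solutions.*

*Proof.* Divide $P=E^{\mathsf T}B$. The remainder is $B^\dagger(E)=0$. The coefficients of the $F^a$ constructed in Lemma 2 are linear combinations of derivatives and shifts of the coefficients of $P$, so they vanish on solutions. ∎

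Now let $C$ be an $I\times R$ matrix of operators whose coefficients depend only on $(x,n)$. Call $g$ *admissible* if $C(g)=0$; it may be defined only locally in $x$.

In [PH] the constraints are *complete* if there are no integrability conditions and $g$ is otherwise arbitrary. In other words, the values of the $g^r_{J;K}$ are restricted by the derivatives and shifts of the constraints and by nothing else. We use this in the following precise form.

> Every finite list of variables $g^r_{J;K}$ is contained in a finite list $\gamma$, with a finite system $W(x,n)\gamma=0$ of derivatives and shifts of the constraints, such that at each $(x,n)$ every vector in $\ker W$ agrees on the original list with some admissible $g$.

In the next theorem we allow singularities, as [PH] does: functions need only be smooth over an open dense set of $(x,n)$. Such functions form an algebra preserved by the $D_i$ and $S_j^{\pm1}$, so Lemma 2 applies.

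**Theorem 5** ([PH, Theorem 5.1], with a converse). *Let the constraints be complete. Then (2) holds for all admissible $g$ if and only if there is a column of functions $\lambda$ with*
$$B^\dagger(E)+C^\dagger(\lambda)=0.\tag{7}$$
*For any such $\lambda$ and any admissible $g$, the expression $\lambda\cdot C(g)-g\cdot C^\dagger(\lambda)$ is a conservation law. Every row of operators $Y$ with $YC^\dagger(\lambda)=0$ gives a relation $YB^\dagger(E)=0$.*

*Proof.* Assume (2) for admissible $g$. As before, we may take linear fluxes $F^a(g)$. Then $H=\ell B-\sum_a\nabla_aF^a$ annihilates every admissible $g$.

Choose $\gamma$ and $W$ for the variables occurring in $H(g)$, and write $H(g)=h\gamma$ with $h$ a row of functions. By completeness, $h$ vanishes on $\ker W$. Hence $h=(hW^+)W$, where $W^+$ is the Moore–Penrose inverse. The matrix $W^+$ is smooth on the open dense set where $W$ has locally constant rank. The entries of $W\gamma$ are derivatives and shifts of those of $C(g)$, so $H=MC$ for a row of operators $M$.

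Thus $\ell B-MC$ has remainder zero. By Lemma 2, this is (7) with
$$\lambda=-M^\dagger(1).$$
Conversely, (7) says that $\ell B+\lambda^{\mathsf T}C$ has remainder zero, which gives (2) for admissible $g$.

Dividing $P=\lambda^{\mathsf T}C$ shows that $\lambda\cdot C(g)-g\cdot C^\dagger(\lambda)$ is a divergence. For admissible $g$ it equals $g\cdot B^\dagger(E)$, which vanishes on solutions. The last assertion follows by applying $Y$ to (7). ∎

If $C$ does not depend on $x$, neither does $W$, and the construction introduces no singularities.

**Example.** For the modified Volterra equation, $L=v_{-1}v'-\ln(v_2-v)$, where subscripts denote shifts. Take $B=1$ and $C=S-S^{-1}$. Then
$$\ell=D\,vS^{-1}-(S-1)\,v_{-1}D+MC,\qquad M=vD-(v_2-v)^{-1}S.$$
So $\lambda=-M^\dagger(1)=v'+(v_1-v_{-1})^{-1}$. This is the multiplier found by inspection in [PH, Example 5.2].

## 5. Complements

Nothing above depends on this section.

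### Fluxes chosen separately for each $g$

One might assume only that $\ell B(g)$ is a divergence for each $g$, with no control over how the fluxes depend on $g$. Then $B^\dagger(E)=0$ can fail. For $L=u$ and $B=1$, every $g(x,n)$ is a divergence, yet $E=1$. So formulas (4.4) and (5.2) of [PH] presuppose our reading of (2). The weaker hypothesis nevertheless gives the following.

**Proposition 6.** *Let $p\ge1$, let all functions be smooth everywhere, and let $\ell B(g)$ be a divergence for each admissible $g$ separately.*

*(a) If $E=0$ has a solution $u_0$, then (2) holds for admissible $g$.*

*(b) If there are no constraints and the $R$ arbitrary functions are independent in the first reading, then there are $R$ relations independent in that reading, whether or not solutions exist.*

*Proof.* Define $\ell_f$ like $\ell$, with $f$ in place of $L$. The chain rule gives $\ell_{\nabla_a(f)}=\nabla_a\ell_f$. So $\ell_f$ has remainder zero whenever $f$ is a divergence.

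(a) For admissible $g$, the function $f=E\cdot B(g)$ is a divergence by (6). Hence $\ell_f=\sum_a\nabla_aG^a$. The coefficients of the $G^a$ constructed in Lemma 2 are fixed expressions, linear in the derivatives and shifts of $g$. Put $w=u-u_0$, and let $[t]$ denote evaluation of coefficients at $u_0+tw$. Since $f$ vanishes at $u_0$, the usual homotopy formula gives
$$f=\int_0^1\ell_f[t](w)\,dt=\sum_a\nabla_a\Big(\int_0^1G^a[t](w)\,dt\Big).$$
Together with (6), this is (2).

(b) Put $h=B^\dagger(E)$. By Lemma 2, $\varphi h_r$ is a divergence for every $r$ and every $\varphi(x,n)$. So $0=(\varphi\ell_{h_r})^\dagger(1)=\ell_{h_r}^\dagger(\varphi)$ for all $\varphi$. Hence $\ell_{h_r}=0$, and $h_r$ depends only on $(x,n)$.

Choose a smooth $\chi_r(x,n)$ that is nonzero exactly on the interior of the zero set of $h_r$, and put
$$T_r=h_rD_1-D_1(h_r)+\chi_r.$$
Then $T_r(h_r)=0$, so $\operatorname{diag}(T_r)B^\dagger$ is a system of relations.

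The rows of $B^\dagger$ are independent, as in Section 3, so it remains to show that $UT_r=0$ forces $U=0$. Write $U=\sum_KS^KU_K$ with each $U_K$ free of shifts. Then $U_KT_r=0$ for each $K$. Locally on an open dense set, $T_r$ has the nonvanishing leading coefficient $h_r$ or $\chi_r$. Comparing leading terms gives $U_K=0$ there, and hence everywhere by continuity. ∎

### Point transformations

The geometric half of [PH] was not needed above. For completeness we record its criterion [PH, Propositions 2.2 and 2.6], with a condensed form of their argument.

Let $\Lambda\ne0$ be a subgroup of $\mathbb Z^m$, and let $(\hat x,n,\hat u)$ be the flow of $\xi(x,n,u)\cdot\partial_x+\phi(x,n,u)\cdot\partial_u$. The flow preserves the structure defined by the shifts $S^K$, $K\in\Lambda$, when these shifts fix $\hat x$ and commute with the transformed derivatives $\hat D_i$. *This happens if and only if $\xi$ is independent of $u$ and $\Lambda$-periodic in $n$.*

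Indeed, the latter condition says that the shifts fix $\xi$, because $\xi$ and $S^K(\xi)$ involve different $u$-variables when $K\neq0$. If the shifts fix $\hat x$, they fix $\xi=d\hat x/d\varepsilon|_{\varepsilon=0}$. If they fix $\xi$, they fix $\hat x$, by uniqueness for $d\hat x/d\varepsilon=\xi(\hat x,n)$. They then fix the matrix $(D_i(\hat x^j))$, and so commute with $\hat D=(D_i(\hat x^j))^{-1}D$.
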